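# Lower limit of the shot noise in resonant quantum wells with Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far self-consistent Coulomb fluctuations can suppress the current noise of a quantum conductor of macroscopic cross-section. For one narrow resonance at zero temperature, Blanter and Büttiker found a Fano factor $F\ge 1/2$. We allow any number of levels and fluctuating potentials, arbitrary level widths, and finite temperature. Time-reversal symmetry then implies $F\ge 2/\sinh(|eV|/k_BT)$, with a corresponding bound for many terminals at different temperatures. The bound is optimal at every voltage: it is approached by stable states of a single well with many subbands. Coulomb interaction therefore lowers the free-electron limit of Brandner and Saito by the factor $\cosh(eV/2k_BT)$, and by no more. We also obtain the zero-temperature Fano factor of two coherently coupled wells in closed form. Its lower limit is $1/10$ for equal outer barriers and tends to zero for very unequal ones.

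## I. Introduction

The Fano factor $F=S/2|eI|$ compares the zero-frequency noise power $S$ with that of a Poisson process carrying the same current $I$. Resonant tunneling diodes show both $F<1$ [1] and $F>1$ [2]. Blanter and Büttiker [3] described the transition between these regimes by letting the potential of the well fluctuate with its charge. For one narrow level at zero temperature they obtained

$$
F=\frac12+2\,\frac{(\Lambda-\Delta\Gamma)^2}{\Gamma^2}. \tag{1}
$$

Here $\Gamma=\Gamma_L+\Gamma_R$ is the level width, $\Delta\Gamma=(\Gamma_L-\Gamma_R)/2$, and the interaction energy $\Lambda$ measures the response of the current to a charge fluctuation. No interaction strength brings Eq. (1) below $1/2$. Reference [3] left open the cases of several subbands and of several fluctuating potentials, and suggested that the latter might give lower noise.

Lower values are known for particular devices. Aleshkin *et al.* [4] extended Eq. (1) to finite width and temperature and found $F<1/2$. Calculations for coherent triple barriers give minima down to $0.22$ (see Ref. [5] and the work cited there). Space charge can strongly suppress the noise of ballistic conductors [6]. These results do not determine how low $F$ can be in general.

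For free electrons, Brandner and Saito [7] answered this question. Let $j=I/e$ be the particle current in one terminal, $\sigma$ the total rate of entropy production, and $x=\sigma/k_B|j|$. For two terminals at equal temperature, $x=|eV|/k_BT$. With time-reversal symmetry they proved the optimal bound

$$
F\ge \frac{1}{\sinh(x/2)}\qquad\text{(free electrons)}, \tag{2}
$$

which replaces the classical relation $F\ge2/x$ [8]. They expected it to be robust against moderate interactions. Their proof permits a static self-consistent potential, but not the potential fluctuations responsible for Eq. (1). The recent extension to arbitrary currents [9] has the same restriction and names the interacting case as an open problem.

We include these fluctuations and find

$$
F\ge\frac{2}{\sinh x}. \tag{3}
$$

This holds for any number of terminals, levels and internal potentials, and for any capacitance matrix. For every $x>0$ we construct stable states that come arbitrarily close to equality. Thus Eq. (2) fails at every voltage, by a factor $\cosh(x/2)$ which grows without limit. Three subbands already suffice to violate it.

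The function in Eq. (3) also occurs for non-interacting Andreev transport, where it follows from Eq. (2) by doubling the charge [10]. Here there is no pairing. The equilibrium-like part of the free-electron noise contains the arithmetic mean of the occupation fluctuations $f(1-f)$ in two reservoirs. We show that screening can reduce it to their harmonic mean, but no further.

At zero temperature Eq. (3) leaves no positive lower limit. We show that two narrow levels are enough to make $F$ arbitrarily small. For two coherently coupled wells we derive the analog of Eq. (1), Eq. (23) below, whose optimal lower limit is

$$
F\ge\frac{\Gamma_L\Gamma_R}{2(\Gamma^2+\Gamma_L\Gamma_R)}. \tag{4}
$$

Section II gives the self-consistent noise formula, and Sec. III derives Eq. (3). Section IV proves that it is optimal. Section V treats the double well, and Sec. VI discusses the assumptions. We set $\hbar=k_B=1$ and from now on write $\theta$ for temperature and $T$ for transmission.

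## II. Average quantities and fluctuations

### A. Average charge, potential, and current

The conductor is connected to reservoirs $\alpha$ with Fermi functions $f_\alpha(E)$, whose chemical potentials and temperatures are fixed but arbitrary. Its interior is divided into regions $k$. The potential energy $u_k$ of a region enters the Hamiltonian as $u_k\hat n_k$, where $\hat n_k$ counts the electrons in it. The self-consistency equation is

$$
\sum_l c_{kl}\,(u_l-u_l^0)=n_k. \tag{5}
$$

Here $e^2c_{kl}$ is the geometrical capacitance matrix, and $u^0_l$ accounts for applied voltages and fixed charges. We make two assumptions, both of which also hold in Ref. [3].

(i) The interaction enters through Eq. (5). Fluctuations are linearized about a stationary state that is not at an instability threshold.

(ii) The unitary scattering matrix $s(E,u)$ is symmetric for all $u$. This expresses time-reversal symmetry.

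Let $P_\alpha$ project onto the channels of terminal $\alpha$, and put $f=\sum_\alpha f_\alpha P_\alpha$. In the basis of incoming states at energy $E$, the particle current from terminal 1 and the numbers $\hat n_k$ have the Hermitian matrices [11,12]

$$
A=P_1-s^\dagger P_1s,\qquad \mathcal N_k=i\,s^\dagger\frac{\partial s}{\partial u_k}. \tag{6}
$$

The averages are

$$
j=\int\frac{dE}{2\pi}\operatorname{tr}(fA),\qquad n_k=\int\frac{dE}{2\pi}\operatorname{tr}(f\mathcal N_k).
$$

### B. Current operator and noise power

We follow Refs. [3,12], keeping all the potentials. Define the responses $J_k=\partial j/\partial u_k$ and $(c_0)_{kl}=-\partial n_k/\partial u_l$. A superscript $b$ denotes a bare fluctuation, taken at fixed $u$. At zero frequency,

$$
\delta\hat j=\delta\hat j^{\,b}+J\cdot\delta\hat u,\qquad c\,\delta\hat u=\delta\hat n^{b}-c_0\,\delta\hat u .
$$

Eliminating $\delta\hat u$ shows that the full current fluctuation has the matrix

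$$
B=A+\sum_k\Lambda_k\mathcal N_k,\qquad \Lambda=J\,(c+c_0)^{-1}. \tag{7}
$$

The interaction energy of Eq. (1) has become a real row vector. The standard average of four Fermi operators [11] now gives

$$
D\equiv\frac{S}{2e^2}=\int\frac{dE}{2\pi}\operatorname{tr}\,[BfB(1-f)],\qquad F=\frac{D}{|j|}. \tag{8}
$$

We check in Sec. V A that this reproduces Eq. (1).

## III. Lower bound for the Fano factor

### A. Consequence of time-reversal symmetry

Current is odd under time reversal, while charge is even. No choice of $\Lambda$ can therefore cancel $A$ in Eq. (7). We now make this quantitative.

For later use we replace $P_1$ in Eq. (6) by $Y=\sum_\alpha y_\alpha(E)P_\alpha$, with arbitrary real weights. Write $a_\alpha=f_\alpha(1-f_\alpha)$, and let $\|\cdot\|$ be the Hilbert–Schmidt norm of a block. The transmission between two terminals is $T_{\alpha\beta}=\|s_{\alpha\beta}\|^2$. Since $B$ is Hermitian,

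$$
\operatorname{tr}[BfB(1-f)]=\frac12\sum_{\alpha\beta}\|B_{\alpha\beta}\|^2\left[a_\alpha+a_\beta+(f_\alpha-f_\beta)^2\right]\ge\sum_\beta a_\beta\|BP_\beta\|^2. \tag{9}
$$

The last sum is unchanged when $B$ is multiplied from the left by the unitary matrix $s$. It thus equals $\sum_{\alpha\beta}a_\beta\|Z_{\alpha\beta}\|^2$, where

$$
Z=sB=(sY-Ys)+i\sum_k\Lambda_k\frac{\partial s}{\partial u_k}.
$$

By assumption (ii), the first term is antisymmetric and the second is symmetric. The interaction consequently drops out of the difference

$$
Z_{\alpha\beta}-(Z_{\beta\alpha})^{\mathsf T}=2(y_\beta-y_\alpha)\,s_{\alpha\beta}.
$$

The triangle inequality gives

$$
\|Z_{\alpha\beta}\|+\|Z_{\beta\alpha}\|\ge2|y_\alpha-y_\beta|\sqrt{T_{\alpha\beta}},
$$

and the Cauchy–Schwarz inequality gives

$$
a_\beta\|Z_{\alpha\beta}\|^2+a_\alpha\|Z_{\beta\alpha}\|^2\ge\frac{a_\alpha a_\beta}{a_\alpha+a_\beta}\left(\|Z_{\alpha\beta}\|+\|Z_{\beta\alpha}\|\right)^2 .
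$$

Dropping the diagonal blocks and summing over pairs, we obtain

$$
D\ge\sum_{\alpha<\beta}\int\frac{dE}{2\pi}\,T_{\alpha\beta}\,(y_\alpha-y_\beta)^2\,h_{\alpha\beta},\qquad h_{\alpha\beta}=\frac{4a_\alpha a_\beta}{a_\alpha+a_\beta}. \tag{10}
$$

The capacitances and response functions do not appear. For the current in one terminal, the free-electron estimate used in Ref. [7] has $a_\alpha+a_\beta$ in place of $h_{\alpha\beta}$.

### B. Entropy production

The entropy production is a sum of non-negative terms,

$$
\sigma=\sum_{\alpha<\beta}\int\frac{dE}{2\pi}\,T_{\alpha\beta}\,|f_\alpha-f_\beta|\,x_{\alpha\beta},\qquad 
x_{\alpha\beta}=\left|\ln\frac{f_\alpha(1-f_\beta)}{f_\beta(1-f_\alpha)}\right|. \tag{11}
$$

The definition of $x_{\alpha\beta}$ implies

$$
|f_\alpha-f_\beta|=2\sqrt{a_\alpha a_\beta}\,\sinh(x_{\alpha\beta}/2).
$$

Suppose $f_\alpha\ge f_\beta$. The numbers $f_\alpha/f_\beta$ and $(1-f_\beta)/(1-f_\alpha)$ are both at least 1. Their product is $e^{x_{\alpha\beta}}$ and their ratio is $a_\alpha/a_\beta$. Hence $|\ln(a_\alpha/a_\beta)|\le x_{\alpha\beta}$, or

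$$
a_\alpha+a_\beta\le2\sqrt{a_\alpha a_\beta}\,\cosh(x_{\alpha\beta}/2).
$$

Together these relations give

$$
h_{\alpha\beta}\ge\frac{2|f_\alpha-f_\beta|}{\sinh x_{\alpha\beta}}. \tag{12}
$$

As in Ref. [7], the last step uses convexity. Take $Y=P_1$. Regard $T_{1\beta}|f_1-f_\beta|\,dE/2\pi$ as a measure on the pairs $(\beta,E)$, with total mass $m\ge|j|$. By Eq. (11), the mean of $x_{1\beta}$ in this measure is at most $\sigma/m$. The function $1/\sinh$ is convex and decreasing, so Eqs. (10), (12) and Jensen's inequality yield

$$
D\ge\frac{2m}{\sinh(\sigma/m)}\ge\frac{2|j|}{\sinh(\sigma/|j|)}.
$$

This proves Eq. (3).

### C. Dephasing and inelastic scattering

For two terminals at a common temperature, Eq. (3) also holds when phase breaking is modeled by probes [13]. A dephasing probe carries no net current at any energy. A voltage probe, at the same temperature as the terminals, carries no total current.

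The probe occupations fluctuate so as to maintain these conditions. Eliminating their fluctuations together with $\delta\hat u$ changes $\Lambda$ and adds a real linear combination of bare probe currents to $\delta\hat j$. Thus Eq. (10) applies with $y_L=1$, $y_R=0$ and certain probe weights, which are independent of energy for voltage probes. Since the average probe currents vanish,

$$
j=\sum_{\alpha<\beta}\int\frac{dE}{2\pi}T_{\alpha\beta}(y_\alpha-y_\beta)(f_\alpha-f_\beta).
$$

For the same reason, Eq. (11) with the probes included equals $|j|x$, where $x=|eV|/\theta$.

Every probe occupation lies between $f_L$ and $f_R$, so $x_{\alpha\beta}\le x$. The Cauchy–Schwarz inequality, Eq. (12), and the monotonicity of $(\sinh x)/x$ then give

$$
j^2\le D\sum_{\alpha<\beta}\int\frac{dE}{2\pi}\frac{T_{\alpha\beta}(f_\alpha-f_\beta)^2}{h_{\alpha\beta}}\le D\,\frac{\sinh x}{2x}\,\sigma=\frac12D|j|\sinh x .
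$$

This is again Eq. (3).

## IV. A well with many subbands

### A. Scattering matrix

To show that Eq. (3) is optimal, one fluctuating potential $u$ is enough. Consider a mirror-symmetric well with $M$ equivalent transverse modes and several longitudinal levels. The two reservoirs have temperature $\theta$, and $\mu_L-\mu_R=x\theta>0$.

Put $\xi=(E-u)/W$, where $W$ sets the scale of the level spacings and widths. We choose the scattering amplitudes of even and odd waves to be finite products,

$$
e^{i\phi_\pm(\xi)}=\prod_n\frac{\xi-z_{n\pm}^*}{\xi-z_{n\pm}},\qquad \operatorname{Im}z_{n\pm}<0,\qquad\phi_\pm(-\infty)=0. \tag{13}
$$

Every such choice describes a set of resonant levels. Indeed, $\phi_\pm$ increases strictly, by $2\pi$ per factor. The real rational function $K=-\tan(\phi_\pm/2)$ therefore has the form $\sum_n\gamma_n/(\xi-\xi_n)$ with real $\xi_n$ and $\gamma_n>0$. Then $e^{i\phi_\pm}=(1-iK)/(1+iK)$ is the amplitude for levels at $u+W\xi_n$ with energy-independent widths $2W\gamma_n$.

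Define $\psi=\phi_+-\phi_-$, $\tau_\pm=d\phi_\pm/d\xi$, and $\bar\tau=(\tau_++\tau_-)/2$. In the left-right basis the reflection and transmission amplitudes are $(e^{i\phi_+}\pm e^{i\phi_-})/2$, so $s$ is symmetric. In terms of Pauli matrices, each mode has

$$
T=\sin^2\frac\psi2,\qquad A=\frac12\hat\sigma_z\left(1-e^{i\psi\hat\sigma_x}\right),\qquad W\mathcal N=\bar\tau+\frac{\tau_+-\tau_-}{2}\hat\sigma_x. \tag{14}
$$

### B. Average charge and stability

With the notation $\langle X\rangle=\int X\,d\xi/2\pi$,

$$
n=M\langle\bar\tau\,(f_L+f_R)\rangle,\qquad j=MW\langle T\,(f_L-f_R)\rangle, \tag{15}
$$

where the Fermi functions are taken at $u+W\xi$. Since $n$ decreases with $u$, Eq. (5) has exactly one solution for every $c>0$. Any desired $u$ is obtained by a choice of $u^0$.

This state has no growing mode. Both the Hamiltonian and $\hat n$ conserve parity, so the charge response involves only the parity-diagonal part of the distribution, $\bar f=(f_L+f_R)/2$. For a perturbation with growth rate $z$, the Kubo formula gives

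$$
c_0(z)=\int_0^\infty\frac{\rho(\omega)\,d\omega}{\omega^2+z^2}.
$$

The weight $\rho$ is an integral of squared matrix elements of $\hat n$ multiplied by $2\omega[\bar f(E)-\bar f(E+\omega)]$. It is positive because $\bar f$ decreases.

Let $\operatorname{Re}z>0$. If $z$ is real, then $c_0(z)>0$. Otherwise $\operatorname{Im}c_0(z)\ne0$. In neither case can $c+c_0(z)$ vanish.

### C. Fano factor

We keep the poles in Eq. (13) fixed and take three limits in succession.

First let $W/\theta\to0$. The functions $T$ and $\tau_\pm$ are bounded and integrable. By dominated convergence, the Fermi functions and their derivatives may therefore be evaluated at $E=u$. Equations (7) and (15) give

$$
\frac\Lambda W=-\frac{(a_L-a_R)\langle T\rangle}{(a_L+a_R)\langle\bar\tau\rangle+c\theta/M}.
$$

Next let $c\theta/M\to0$ at fixed $u$. Finally let $(u-\mu_L)/\theta\to\infty$, so that $f_{L,R}\to0$ with $f_L/f_R\to e^x$. Then

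$$
\frac\Lambda W\to-\frac{\langle T\rangle}{\langle\bar\tau\rangle}\tanh\frac x2,
$$

and the factor $1-f$ in Eq. (8) tends to 1.

Equation (14) gives $A^2=T$, $W(A\mathcal N+\mathcal NA)=2\bar\tau A$, and diagonal elements $(\tau_+^2+\tau_-^2)/2$ for $(W\mathcal N)^2$. For each mode, therefore,

$$
\operatorname{tr}(B^2f)=(f_L+f_R)\left[T+\frac{\Lambda^2}{W^2}\,\frac{\tau_+^2+\tau_-^2}{2}\right]+2\frac\Lambda W\,\bar\tau T\,(f_L-f_R).
$$

Integrating and dividing by the current, we find

$$
F\to\coth\frac x2-\mathcal R\tanh\frac x2,\qquad 
\mathcal R=\frac{2\langle\bar\tau T\rangle}{\langle\bar\tau\rangle}-\frac{\langle T\rangle\langle\tau_+^2+\tau_-^2\rangle}{2\langle\bar\tau\rangle^2}. \tag{16}
$$

The number $\mathcal R$ depends only on the level structure. Equality in Eq. (3) corresponds to $\mathcal R=1$.

### D. Three subbands and many subbands

Take one odd level with pole $-i$ and two even levels with poles $(\pm\sqrt3-i)/2$. Then

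$$
T=\frac1{1+\xi^6},\qquad \tau_-=\frac2{1+\xi^2},\qquad\tau_+=\frac{2(1+\xi^2)}{1-\xi^2+\xi^4}.
$$

This is the transmission of the three-site chain considered in Ref. [7]. The integrals are

$$
\langle T\rangle=\tfrac13,\quad\langle\bar\tau\rangle=\tfrac32,\quad\langle\bar\tau T\rangle=\tfrac34,\quad\langle\tau_+^2\rangle=5,\quad\langle\tau_-^2\rangle=1,
$$

so $\mathcal R=5/9$. Equation (16) lies below $1/\sinh(x/2)$ precisely when $1<\cosh(x/2)<5/4$. Three subbands thus violate Eq. (2) throughout the range $0<x<\ln4$.

To approach $\mathcal R=1$, take $2N$ levels with

$$
z_{n+}=2n-i\eta,\qquad z_{n-}=2n+1-i\eta,\qquad n=1,\dots,N,\qquad\eta=\sqrt N. \tag{17}
$$

With $L(\xi)=2\eta/(\xi^2+\eta^2)$, we have

$$
\tau_+(\xi)=\sum_{n=1}^NL(\xi-2n),\qquad\tau_-(\xi)=\tau_+(\xi-1),\qquad\psi(\xi)=\int_{\xi-1}^{\xi}\tau_+(y)\,dy .
$$

Comparison of the sum with an integral shows that $0<\tau_\pm\le\pi+2/\eta$.

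Let $\chi$ be the indicator function of $[0,2N]$, and let $\|\cdot\|_1$ be the integral of the absolute value. Replacing the sum by the convolution $\frac12L*\chi$ introduces an error

$$
\left\|\tau_+-\tfrac12L*\chi\right\|_1\le N\|L'\|_1=4N/\eta .
$$

Since $\int L=2\pi$, we also have

$$
\left\|\tfrac12L*\chi-\pi\chi\right\|_1\le\int dy\,L(y)\min(|y|,2N)=O(\eta\ln N).
$$

A shift by at most one unit changes $\chi$ by at most 2 in this norm. Hence $\tau_+$, $\tau_-$ and $\psi$ all differ from $\pi\chi$ by $O(\sqrt N\ln N)$. The same estimate holds for $T-\chi$, because $|T-\chi|\le|\psi-\pi\chi|/2$.

All these functions are bounded uniformly in $N$. Up to relative errors $O(N^{-1/2}\ln N)$, it follows that

$$
\langle T\rangle=N/\pi,\qquad\langle\bar\tau\rangle=\langle\bar\tau T\rangle=N,\qquad\langle\tau_\pm^2\rangle=\pi N .
$$

Therefore $\mathcal R=1-O(N^{-1/2}\ln N)$, and Eq. (16) tends to

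$$
\coth\frac x2-\tanh\frac x2=\frac2{\sinh x}. \tag{18}
$$

This proves that Eq. (3) cannot be improved for any $x>0$.

The limiting well has a simple interpretation. It is transparent in a narrow band, where all electrons have the same dwell time. Its charge is thus proportional to the sum of the right-moving and left-moving fluxes. Strong screening holds this sum fixed. At large $x$ the sum is nearly the net current, and only the small backward flux produces noise.

## V. Two wells at zero temperature

### A. Fano factor

We return to the regime of Ref. [3]: zero temperature and resonances much narrower than the bias window. There are $M$ active transverse modes with $f_L=1$ and $f_R=0$ across the resonances. Only the resonant part of $\mathcal N_k$ matters, so the widths are held fixed in Eq. (6). Any dependence of the widths or of $M$ on the potentials is contained in $\Lambda$.

For one well or two wells in series, the scattering matrix of a mode is

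$$
s=\frac1{d}\begin{pmatrix}P&-iv\\-iv&P^*\end{pmatrix},
$$

with polynomials $P(E)$ and $d(E)$ and a real constant $v$. Equations (6) and (7) give $B_{RL}=-ivq/|d|^2$, where $q$ is defined below. Only this element contributes to Eq. (8), so

$$
F=\frac{\int dE\,|q|^2/|d|^4}{\int dE/|d|^2},\qquad q=P-i\sum_k\Lambda_k\frac{\partial P}{\partial u_k}. \tag{19}
$$

For one level at energy $E_0$, we have $d=E-E_0+i\Gamma/2$ and $q=E-E_0+i(\Lambda-\Delta\Gamma)$. Equation (19) then reproduces Eq. (1).

Now take two wells with levels $E_1,E_2$, which include the potentials, and a tunneling amplitude $t$ between them. Put $\gamma_{L,R}=\Gamma_{L,R}/2$ and $\gamma=\Gamma/2$. Then $v=t\sqrt{\Gamma_L\Gamma_R}$ and

$$
d=(E-E_1+i\gamma_L)(E-E_2+i\gamma_R)-t^2,
$$

while $P$ follows from $d$ by $\gamma_L\to-\gamma_L$.

Write the detuning as $\epsilon=E_1-E_2=\zeta\gamma$. Choose the origin of energy so that $E_1=\zeta\gamma_L$ and $E_2=-\zeta\gamma_R$. We obtain

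$$
d=E^2-pE-b+i\gamma E,\qquad p=\zeta(\gamma_L-\gamma_R),\qquad b=t^2+\gamma_L\gamma_R(1+\zeta^2), \tag{20}
$$

and $q=E^2+q_1E+bw$, where

$$
\begin{aligned}
q_1&=-p+i(\gamma_R-\gamma_L+\Lambda_1+\Lambda_2),\\
bw&=\gamma_L\gamma_R(1-i\zeta)^2-t^2-(1-i\zeta)(\Lambda_1\gamma_R-\Lambda_2\gamma_L).
\end{aligned} \tag{21}
$$

To evaluate the integrals, substitute $y=E-b/E$, so that $|d|^2=E^2[(y-p)^2+\gamma^2]$. Each $y$ has two preimages, with $E_++E_-=y$ and $E_+E_-=-b$. They satisfy

$$
\sum_\pm E_\pm^{-n}\frac{dE_\pm}{dy}=\frac{E_+^{1-n}-E_-^{1-n}}{E_+-E_-}.
$$

For $n=0,\dots,4$ this equals $1$, $0$, $1/b$, $-y/b^2$, $(y^2+b)/b^3$. Hence $\int dE/|d|^2=\pi/b\gamma$, and

$$
\int\frac{dE}{|d|^4}\,\left(E^4,E^3,E^2,E,1\right)=\frac{\pi}{2\gamma^3}\left(1,\;0,\;\frac1b,\;-\frac p{b^2},\;\frac{b+p^2+\gamma^2}{b^3}\right). \tag{22}
$$

Equation (19) becomes $F=[\,b|1+w|^2+\gamma^2|w|^2+|q_1-pw|^2\,]/2\gamma^2$. Completing the square,

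$$
F=\frac{b}{2(b+\gamma^2)}+\frac{b+\gamma^2}{2\gamma^2}\left|w+\frac b{b+\gamma^2}\right|^2+\frac{|q_1-pw|^2}{2\gamma^2}. \tag{23}
$$

As in Eq. (1), the interaction energies enter only through squares. Dropping these and using $b\ge\gamma_L\gamma_R$ proves Eq. (4).

As a check, set $\Lambda=0$, $\epsilon=0$ and $\Gamma_L=\Gamma_R$. Equation (23) is then smallest at $t^2=5\gamma_L^2/3$, where $F=7/32$. This agrees with the value $0.22$ quoted in Ref. [5].

### B. Self-consistent potentials

It remains to show that positive capacitances can produce the required $\Lambda_1,\Lambda_2$. For this purpose we take $M$, $t$ and the widths to be independent of the potentials. This applies when the charging shifts are small compared with the distance of the levels from the Fermi level and the band edges.

Let $C_L$, $C_M$, $C_R$ be the capacitances of the three barriers. Equation (5) gives

$$
\epsilon=\epsilon^0+\kappa_1n_1-\kappa_2n_2,\qquad(\kappa_1,\kappa_2)=\frac{e^2\,(C_R,\,C_L)}{C_LC_M+C_MC_R+C_RC_L}. \tag{24}
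$$

Every positive pair $\kappa_1,\kappa_2$ can be obtained in this way. The averages are

$$
j=\frac{2Mt^2\gamma_L\gamma_R}{b\gamma},\qquad n_1=M-\frac j{\Gamma_L},\qquad n_2=\frac j{\Gamma_R}.
$$

They depend on the potentials only through $\epsilon$, and any $\epsilon$ is made stationary by a choice of $\epsilon^0$. Define

$$
g_1=\frac{\kappa_1}{\Gamma_L}\frac{dj}{d\epsilon},\qquad g_2=\frac{\kappa_2}{\Gamma_R}\frac{dj}{d\epsilon},\qquad g=g_1+g_2 .
$$

Linearizing Eq. (24) gives $(1+g)\,\delta\hat\epsilon=\kappa_1\delta\hat n_1^b-\kappa_2\delta\hat n_2^b$, and so

$$
\Lambda_1=\frac{\Gamma_Lg_1}{1+g},\qquad\Lambda_2=-\frac{\Gamma_Rg_2}{1+g}. \tag{25}
$$

For $\epsilon<0$ we have $dj/d\epsilon>0$, so $g_1$ and $g_2$ can take any positive values. Let $t\to0$ and $\epsilon\to0^-$, adjusting the capacitances to keep $g_1,g_2$ fixed. With $r=(\Gamma_R-\Gamma_L)/\Gamma$, Eq. (21) gives

$$
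w\to\frac{1-g}{1+g},\qquad q_1\to i\gamma\,\frac{r+g_1-g_2}{1+g},
$$

and therefore

$$
F\to\frac{1-r^2+(1-g)^2+(r+g_1-g_2)^2}{2(1+g)^2}. \tag{26}
$$

Choose $g_2-g_1=r$ and $g=1+(1-r^2)/2$. Both $g_k$ are positive, since $g>1>|r|$. Equation (26) then equals $(1-r^2)/[2(5-r^2)]$, which is the right-hand side of Eq. (4). At $g_1=g_2=0$ it gives $F=1$, so here the entire suppression is due to the interaction.

The effect does not require an extreme limit. Take $\Gamma_L=\Gamma_R$, $t=-\epsilon=\Gamma_L/4$ and $g_1=g_2=1/2$, which corresponds to $\kappa_{1,2}M\approx14\,\Gamma_L$. Equation (23) gives $F=521/3528\approx0.15$, compared with $271/441\approx0.61$ at frozen potentials.

For $\epsilon>0$ the $g_k$ are negative, and Eq. (26) diverges at the threshold $g=-1$. This is the double-well counterpart of the super-Poissonian noise of Ref. [3].

### C. Stability

Let $\Psi=2t\sum\langle \hat d_2^\dagger \hat d_1\rangle$, where $\hat d_k$ annihilates an electron in well $k$, the brackets denote the quantum average, and the sum runs over the modes. At large bias and with constant widths, the equations of motion are

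$$
\begin{aligned}
\dot n_1&=\Gamma_L(M-n_1)-\operatorname{Im}\Psi,\qquad \dot n_2=\operatorname{Im}\Psi-\Gamma_Rn_2,\\
\dot\Psi&=-(\gamma+i\epsilon)\Psi+2it^2(n_1-n_2),
\end{aligned}
$$

with $\epsilon$ given by Eq. (24). In the stationary state $\Psi=j(\zeta+i)$. A perturbation with growth rate $z$, where $\operatorname{Re}z\ge0$, must satisfy

$$
z+\frac{\gamma^2+\epsilon^2}{z+2\gamma}+\sum_{k=1,2}\frac1{z+\Gamma_k}\left[2t^2\,\frac{z+\gamma}{z+2\gamma}-\frac{j\epsilon\kappa_k}{\gamma}\right]=0, \tag{27}
$$

with $\Gamma_1=\Gamma_L$ and $\Gamma_2=\Gamma_R$.

We may assume $\operatorname{Im}z\ge0$. The phases of $(z+\gamma)/(z+2\gamma)$ and of $z+\Gamma_k$ both lie in $[0,\pi/2)$, so their quotient has positive real part. For $\epsilon<0$, every term of Eq. (27) thus has non-negative real part, and that of the second term is strictly positive. There is no solution. All the states used to approach Eq. (4) are therefore stable, and the bound is optimal.

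Coherence between the wells is essential. In a rate equation for the two charges, each barrier has an independent noise source of at least Poissonian strength. The current fluctuation is a weighted sum of the three sources. The weights add to 1, since a common shift of the sources leaves the charges unchanged. Hence $F\ge1/3$ for any charge dependence of the rates. The coherent mechanism instead resembles the squeezing of light in a Kerr cavity [14], where the occupation also shifts the detuning of a coherent amplitude.

## VI. Conclusions

Our results hold within the same linearized theory as Eq. (1). It describes the leading order for a large cross-section at fixed capacitance per area, and this limit is taken before those of Secs. IV and V. It excludes Coulomb blockade, exchange effects, rare switching between coexisting states, and the immediate vicinity of an instability.

Equation (3) also requires a symmetric scattering matrix. We make no claim for magnetic fields that destroy this symmetry. The limits (3) and (4) are infima, approached by tuned structures, and a given diode need not come close to them.

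Within these assumptions, the lowest Fano factor of a Coulomb-interacting conductor at entropy production $x$ per transferred electron is exactly $2/\sinh x$. At large voltage it falls as $4e^{-x}$, with twice the exponent possible for free electrons. The lower limit $1/2$ of Eq. (1) is a property of a single narrow level. With a second, coherently coupled well, the interaction that produces super-Poissonian noise on one side of the resonance can make the noise arbitrarily small on the other.
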